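\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cont}{{\rm cont}}
\newcommand{\ax}{{\rm ax}}
\newcommand{\sol}{{\rm sol}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title[Iterated axes and continuous solutions]{Iterated axes and continuous solutions to forcing equations}
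\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the continuous closure of every ideal in an affine $\CC$-algebra is tested by iterated rings of axes. For every such algebra and every number of generators we determine the exact number of iterations needed. In particular, continuous closure and axes closure agree for all ideals if and only if the dimension is at most two and all but finitely many points are unibranch. We also prove that solid closure, and hence tight closure, lies inside the continuous closure for all ideals of a normal affine $\CC$-algebra. This answers a question of Brenner.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a finitely generated $\CC$-algebra, $X=\Spec R$ and $I=(f_1,\ldots,f_n)$ an ideal. Following Brenner \cite{brenner}, an element $f\in R$ lies in the \emph{continuous closure} $I^\cont$ if the forcing equation $f+f_1T_1+\ldots+f_nT_n=0$ can be solved by continuous functions $X(\CC)\to\CC$. It lies in the \emph{axes closure} $I^\ax$ if the equation can be solved algebraically after every pull-back to a scheme of axes, that is, to a union of smooth affine curves which meet in one point like the coordinate axes. Brenner showed that $I^\cont\subseteq I^\ax$ and conjectured equality. His main result \cite[Theorem 6.1]{brenner} establishes it for monomial ideals primary to the origin.

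Epstein and Hochster \cite{EH} proved equality for all ideals primary to a maximal ideal and for all ideals of a locally factorial surface. They also showed that an unmixed ideal is continuously closed if and only if it is axes closed, and they computed the continuous closure of every monomial ideal. On the other hand, they disproved the conjecture: $uvx$ lies in the axes closure of $(u^2,v^2,uvx^2)\subset\CC[u,v,x]$, but not in its continuous closure. Koll\'ar \cite{kollar} then described $I^\cont$ algebraically by means of a tower of descent problems. Fefferman and Koll\'ar \cite{FK} showed that continuous solvability is decided by $2n+1$ Glaeser refinements. These results leave open for which rings the conjecture is true, and which test rings should replace the rings of axes in general.

We answer both questions. Attaching new axes at the generic points of given axes leads to \emph{rings of axes of depth at most $\ell$} and to closure operations $I^\ax=I^{\ax(1)}\supseteq I^{\ax(2)}\supseteq\ldots$ (Section \ref{secaxes}). Let $d=\dim X$, and let $b$ be the dimension of the set of points at which $X$ has more than one branch, with $b=-1$ if there is no such point. Our main result (Theorem \ref{main}) says that, for $\ell,n\geq1$, the equality $I^\cont=I^{\ax(\ell)}$ holds for all ideals of $R$ with $n$ generators \emph{if and only if}
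\[
\ell\geq\min(n,d)-1\quad\text{and}\quad \ell\geq\min(n,b+1).
\]
So the iterated rings of axes test the continuous closure of every ideal, and for normal rings no fixed depth works in all dimensions. The original conjecture holds for all ideals of $R$ exactly when $d\leq2$ and $b\leq0$. It holds for all ideals with two generators exactly when $b\leq 0$, whatever the dimension (Corollary \ref{conjecture}). For an individual ideal the depth $\dim R/I+1$ suffices (Theorem \ref{upper}), and this bound is optimal too (Example \ref{polynomial}). The case $\dim R/I=0$ contains the equality proved by Brenner and its extension by Epstein and Hochster.

Brenner also asked whether tight closure lies inside the continuous closure in a normal domain \cite[Question 6.5]{brenner}. Brenner and Steinbuch \cite{BS} used the special tight closure of Huneke and Vraciu \cite{HV} to show that it lies inside the axes closure, which settles the case of ideals primary to a maximal ideal. They asked again about arbitrary ideals, and they asked whether Hochster's larger solid closure lies inside the axes closure. We show that the solid closure of every ideal lies inside the continuous closure if $X$ is unibranch, in particular if it is normal. The hypothesis is also necessary, even for tight closure (Theorem \ref{solid}).

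The link between continuous functions and test rings is a sequence of families of linear constraints (Section \ref{secconstraints}). Their construction goes back to Glaeser \cite{glaeser}. It is dual to the refinement used in \cite[Sections 2 and 3.1]{FK}, from where we also take the use of Michael's selection theorem. What we add is the translation into test rings, the exact point of stabilization (Sections \ref{secupper} and \ref{seclower}), and a going-down argument for top local cohomology which shows that a solid forcing algebra satisfies all the constraints (Section \ref{secsolid}).

\section{Iterated rings of axes}
\label{secaxes}

All rings are $\CC$-algebras and all homomorphisms are $\CC$-linear. The letter $R$ denotes a finitely generated $\CC$-algebra and $X=\Spec R$. Nilpotent elements have no effect on the closures we consider, so we assume that $R$ is reduced. Let $\nu:X'=\Spec R'\to X$ be the normalization. A point of $X(\CC)$ is \emph{unibranch} if it has only one preimage under $\nu$. The other points form a constructible set, whose dimension we call $b$, with $\dim\emptyset=-1$. We have $b<d=\dim X$. We call $R$ unibranch if $b=-1$.

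\begin{definition}
\label{defaxes}
A \emph{ring of axes of depth at most $0$} is a field. For $\ell\geq1$, a \emph{ring of axes of depth at most $\ell$} is a field or a local ring $A$ obtained as follows. Take a field $k$ and, for $i=1,\ldots,m$, where $m\geq1$,
\begin{itemize}
\item a ring of axes $A_i$ of depth at most $\ell-1$, with residue field $K_i$,
\item a discrete valuation ring $V_i$ with fraction field $K_i$,
\item an embedding of $k$ into the residue field $k_i$ of $V_i$.
\end{itemize}
Then $A\subseteq A_1\times\ldots\times A_m$ consists of the tuples $(a_i)$ with the following property: the residue of $a_i$ in $K_i$ lies in $V_i$ for every $i$, and the classes of these residues in the fields $k_i$ all come from one element of $k$.
\end{definition}

Sending a tuple to this element of $k$ is a surjection $A\to k$, and every tuple outside its kernel is a unit. So $A$ is indeed local, with residue field $k$. For $\ell=1$ this is the gluing of discrete valuation rings which describes one-dimensional seminormal rings, see \cite[Theorem 3.3]{EH}.

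\begin{definition}
An element $f\in R$ belongs to $I^{\ax(\ell)}$ if $\varphi(f)\in\varphi(I)A$ for every homomorphism $\varphi:R\to A$ to a ring of axes of depth at most $\ell$.
\end{definition}

\begin{example}
Let $A_1=\CC((x))[[s_1,s_2,s_3]]/(s_is_j,\,i\neq j)$, and let $A\subset A_1$ consist of the series with constant term in $\CC[[x]]$. This is a ring of axes of depth at most $2$. Map $\CC[u,v,x]$ to $A$ by $u\mapsto s_1+s_3$, $v\mapsto s_2+s_3$, $x\mapsto x$. An equation $uvx=a_1u^2+a_2v^2+a_3uvx^2$ in $A$ would force the constant terms of $a_1,a_2,a_3$ to be $0,0,1/x$. So the counterexample of Epstein and Hochster is detected in depth two.
\end{example}

\begin{remark}
One has to leave the class of Noetherian rings to get test rings of higher dimension. Suppose that $A$ is Noetherian and that $\varphi(I^\cont)\subseteq\varphi(I)A$ for all $R$, $I$ and $\varphi:R\to A$. Since $z^2w^2\in(z^3,w^3)^\cont$ in $\CC[z,w]$ by \cite[Theorem 1.3]{brenner}, we get $a_1^2a_2^2\in(a_1^3,a_2^3)$ for all $a_1,a_2\in A$. By the monomial theorem for rings containing a field \cite{monomial}, this fails for parameters at a prime of height two. Hence $\dim A\leq1$.
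\end{remark}

\section{The constraints of a forcing equation}
\label{secconstraints}

Fix $I=(f_1,\ldots,f_n)$ and $f\in R$, and put $E=f+f_1T_1+\ldots+f_nT_n$. Let $L\cong\CC^{n+1}$ be the space of affine-linear forms $\gamma=\gamma_0+\gamma_1T_1+\ldots+\gamma_nT_n$, so that $E(x)\in L$ for $x\in X(\CC)$. A linear subspace of $L$ has a common zero in $\CC^n$ if and only if it does not contain the constant form $1$. The same holds over any field.

We identify constructible sets of complex points with the corresponding constructible subsets of the scheme. Their Zariski closure is also their closure in the complex topology. A \emph{linear family} is a constructible set $\Gamma\subseteq X\times L$ whose fibers $\Gamma_x$, $x\in X(\CC)$, are linear subspaces. It is \emph{consistent} if $1\notin\Gamma_x$ for all $x\in X(\CC)$.

The map $x\mapsto\Gamma_x$ to the union of the Grassmannians of $L$ has constructible graph. As the characteristic is zero, it is a morphism on a dense open subset of any subvariety. So every constructible subset of $X$ has a finite partition into irreducible locally closed \emph{strata} over which $\Gamma$ is a subbundle. It follows that, for a field $K\supseteq\CC$ and $x\in X(K)$, the $K$-points of $\Gamma$ over $x$ form a subspace $\Gamma_x(K)\subseteq K^{n+1}$. This subspace is compatible with extensions of $K$, and it does not contain $1$ if $\Gamma$ is consistent.

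\begin{definition}
The \emph{constraints} of $E$ are the linear families $\Gamma^0\subseteq\Gamma^1\subseteq\ldots$ given by
\[
\Gamma^0_x=\CC\,E(x),\qquad \Gamma^{\ell+1}_x=\text{the linear span of }(\cl{\Gamma^\ell})_x .
\]
\end{definition}

The closure $\cl{\Gamma^\ell}$ is stable under scalars. So $\Gamma^{\ell+1}$ is the image under addition of the $(n+1)$-fold fiber power of $\cl{\Gamma^\ell}$ over $X$, and it is constructible by Chevalley's theorem. This also shows that every element of $\Gamma^{\ell+1}_x(K)$ is, over a finite extension of $K$, a sum of points of $\cl{\Gamma^\ell}$ lying over $x$.

\begin{lemma}
\label{michael}
If $f\in I^\cont$, then every $\Gamma^\ell$ is consistent. If some $\Gamma^\ell$ is closed and consistent, then $f\in I^\cont$.
\end{lemma}
\begin{proof}
Let $q:X(\CC)\to\CC^n$ be a continuous zero of $E$. The set of pairs $(x,\gamma)$ with $\gamma(q(x))=0$ is closed in the complex topology, has linear fibers and contains $\Gamma^0$. So it contains every $\Gamma^\ell$, which proves the first claim.

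Now let $\Gamma=\Gamma^\ell$ be closed and consistent, and let $H_x\subseteq\CC^n$ be the nonempty affine space of zeros of $\Gamma_x$. Let $x_j\to x$ and $t\in H_x$. The distance from $(1,t)$ to the annihilator of $\Gamma_{x_j}$ is
\[
\max\{|\gamma(t)|:\gamma\in\Gamma_{x_j},\ |\gamma|\leq1\}.
\]
It tends to $0$, because the unit ball is compact and $\Gamma$ is closed. Dividing the nearest vectors by their first coordinates gives points $t_j\in H_{x_j}$, for large $j$, with $t_j\to t$. So $x\mapsto H_x$ is lower semicontinuous. Michael's theorem \cite{michael} says that a lower semicontinuous map from a paracompact space to the nonempty closed convex subsets of a Banach space has a continuous selection. Here such a selection is a zero of $E$.
\end{proof}

\begin{proposition}
\label{dictionary}
We have $f\in I^{\ax(\ell)}$ if and only if $\Gamma^\ell$ is consistent.
\end{proposition}
\begin{proof}
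We prove the following two statements by induction on $\ell$.
\begin{enumerate}
\item Let $R\to A$ be a homomorphism to a ring of axes of depth at most $\ell$ with residue field $k$, and let $x\in X(k)$ be the induced point. Then every zero $t\in k^n$ of $\Gamma^\ell_x(k)$ lifts to a zero of $E$ in $A^n$.
\item Let $k$ be a field, $x\in X(k)$ and $\gamma\in\Gamma^\ell_x(k)$. Then there is a homomorphism $R\to A$ as in (1) which induces $x$, such that the residue $t\in k^n$ of any zero of $E$ in $A^n$ satisfies $\gamma(t)=0$.
\end{enumerate}
Statement (1) gives the ``if'' part, and (2) with $\gamma=1$ gives the ``only if'' part.

(1) This is clear if $A$ is a field. Otherwise use the notation of Definition \ref{defaxes}. The map $R\to K_i$ has image in $V_i$ and defines a point $y_i\in X(V_i)$ which reduces to $x$. The module $M=\Gamma^{\ell-1}_{y_i}(K_i)\cap V_i^{n+1}$ is a direct summand of $V_i^{n+1}$. For $\delta\in M$, the $V_i$-point $(y_i,\delta)$ of $X\times L$ has its generic point in $\Gamma^{\ell-1}$, hence its special point in $\Gamma^\ell$. Therefore $(1,t)$ annihilates $M\otimes k_i$. Since $M$ is a direct summand, $(1,t)$ lifts to a vector in $V_i^{n+1}$ which annihilates $M$. After division by a unit this vector is $(1,t_i)$, where $t_i\in V_i^n$ reduces to $t$ and is a zero of $\Gamma^{\ell-1}_{y_i}(K_i)$. By induction $t_i$ lifts to a zero of $E$ in $A_i^n$. Together these lifts form a zero in $A^n$ with residue $t$.

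(2) For $\ell=0$ take $A=k$. For $\ell\geq1$ write $\gamma=\gamma^{(1)}+\ldots+\gamma^{(m)}$ over a finite extension $k'$ of $k$, with $(x,\gamma^{(i)})$ in $\cl{\Gamma^{\ell-1}}$. Closure commutes with base change to $k'$, so in $(X\times L)_{k'}$ the rational point $(x,\gamma^{(i)})$ is a specialization of a point lying over $\Gamma^{\ell-1}$. Every Noetherian local domain is dominated by a discrete valuation ring. Hence there are a discrete valuation ring $V_i\supseteq k'$ and a $V_i$-point $(y_i,\delta_i)$ of $X\times L$ which reduces to $(x,\gamma^{(i)})$ and has its generic point in $\Gamma^{\ell-1}$.

Apply the induction hypothesis to $(y_i,\delta_i)$ over the fraction field $K_i$ of $V_i$. It gives homomorphisms $R\to A_i$. Gluing along $k$ gives $R\to A$. A zero of $E$ in $A^n$ with residue $t$ yields zeros in $A_i^n$ with residues $t_i\in V_i^n$, and $\delta_i(t_i)=0$. Reducing gives $\gamma^{(i)}(t)=0$ in $k'$, and summing gives $\gamma(t)=0$.
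\end{proof}

\begin{corollary}
\label{inclusions}
We have $I^\cont\subseteq I^{\ax(\ell)}$ for all $\ell$, and $I^{\ax(1)}=I^\ax$.
\end{corollary}
\begin{proof}
The inclusion follows from Lemma \ref{michael} and Proposition \ref{dictionary}. The local rings of a scheme of axes have depth at most $1$ in our sense, and ideal membership is local. So $I^{\ax(1)}\subseteq I^\ax$.

If $f\notin I^{\ax(1)}$, then $1=\sum_i\gamma^{(i)}$ with $(x,\gamma^{(i)})\in\cl{\Gamma^0}$ for some $x\in X(\CC)$. Choose smooth irreducible affine curves $C_i$ with points $P_i$ and morphisms $C_i\to X\times L$ which send $P_i$ to $(x,\gamma^{(i)})$ and the generic point into $\Gamma^0$. Identifying the points $P_i$ produces a scheme of axes $C$ \cite[Remark 3.2]{brenner} with a morphism $C\to X$. The value at the origin of a regular zero of $E$ on $C$ would be a zero of all $\gamma^{(i)}$, hence of $1$. So $f\notin I^\ax$.
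\end{proof}

\section{Upper bounds for the depth}
\label{secupper}

We now want to know when the constraints become closed. A new step can only matter if the dimension of the locus where something changes has gone down and the rank of the constraints has gone up. Unibranch points give a gain of one in both counts.

\begin{theorem}
\label{upper}
Let $I\subseteq R$ be generated by $n$ elements and let $\ell\geq1$. Then $I^\cont=I^{\ax(\ell)}$ in each of the following cases.
\begin{enumerate}
\item $\ell\geq\dim R/I+1$.
\item $\ell\geq\min(n,d)-1$ and $\ell\geq\min(n,b+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f\in I^{\ax(\ell)}$, so that $\Gamma^\ell$ is consistent. By Lemma \ref{michael} and Corollary \ref{inclusions} it is enough to show that $\Gamma^\ell$ is closed.

For $j\geq1$ let $N_j$ be the constructible set of points $x$ for which $(\cl{\Gamma^{j-1}})_x$ is not a linear subspace. Partition $N_j$ into strata $S$ over which $\Gamma^j$ is a subbundle, of rank $\rk S$. The boundary $\partial S=\cl S\setminus S$ is closed and has smaller dimension than $S$. Outside $N_j$ the family $\Gamma^j$ agrees with $\cl{\Gamma^{j-1}}$, so
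\[
\cl{\Gamma^j}=\Gamma^j\cup\bigcup_S\cl{\Gamma^j|_S}.
\]
Each $\Gamma^j|_S$ is closed in $S\times L$, and Grassmannians are compact. This gives the following statement.
\begin{itemize}
\item[$(*)$] If $(\cl{\Gamma^j})_x\neq\Gamma^j_x$, then there is a stratum $S$ of $N_j$ such that $x\in\partial S$ and $(\cl{\Gamma^j})_x$ contains a linear subspace of dimension $\rk S$.
\end{itemize}
If $x\in N_{j+1}$, then $(*)$ applies, and $\dim\Gamma^{j+1}_x>\rk S$ because $(\cl{\Gamma^j})_x$ is not linear. So a stratum $S'$ of $N_{j+1}$ is covered by the boundaries of those strata $S$ of $N_j$ with $\rk S<\rk S'$. Being irreducible, it lies in one of them. Hence there is a stratum $S$ of $N_j$ with
\[
\dim S>\dim S'\quad\text{and}\quad\rk S<\rk S'.
\]

Assume that $\Gamma^\ell$ is not closed. By $(*)$ some stratum of $N_\ell$ has nonempty boundary, hence positive dimension. Its rank is at most $n$, by consistency. Going back $\ell-1$ times we find a stratum $S$ of $N_1$ with
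\begin{equation}
\label{chain}
\dim S\geq\ell\quad\text{and}\quad\rk S\leq n-\ell+1.
\end{equation}
Over the open set where $E(x)\neq0$ the family $\Gamma^0$ is a line bundle, so $E$ vanishes on $N_1$. In particular $S\subseteq V(I)$, which is impossible in case (1).

Consider case (2). A cone which is not linear spans a space of dimension at least $2$, so $\rk S\geq2$. If the points which are not unibranch are dense in $S$, then \eqref{chain} gives $\ell\leq b$ and $\ell\leq n-1$, a contradiction.

So a general point $x\in S$ is unibranch. Let $X_1$ be an irreducible component of $X$ containing $S$. It is the only component through $x$, and $E$ is not identically zero on it, since $x\in N_1$. Let $Y\subseteq X_1\times\PP(L)$ be the closure of the graph of the rational map given by $E$. Then $(\cl{\Gamma^0})_x$ is the cone over the fiber $Y_x$. This fiber is connected. Indeed, it is the image of the fiber of the corresponding graph over the normalization of $X_1$, taken at the unique preimage of $x$, and that fiber is connected by Zariski's connectedness theorem. As $x\in N_1$, the set $Y_x$ is neither a point nor a line. So it has positive dimension and is not contained in a line. This gives $\rk S\geq3$. Moreover, the part of $Y$ over $\cl S$ is a proper closed subset of the irreducible variety $Y$, and $\dim Y\leq d$. Hence $\dim S+1\leq d-1$. Now \eqref{chain} gives $\ell\leq n-2$ and $\ell\leq d-2$, again a contradiction.
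\end{proof}

\section{Equations which need large depth}
\label{seclower}

We construct equations which can be solved in depth $\ell$ but not continuously. The idea is to force $T_1=0$ on a manifold $Z$, then $T_2=0$ on a hypersurface of $Z$, and so on, where each conclusion needs the previous one and a further passage to the limit.

Fix $\ell\geq1$ and elements $g_1,\ldots,g_r,w,x_1,\ldots,x_\ell\in R$ such that
\begin{equation}
\label{bounded}
|w|\leq C\max_a|g_a|\quad\text{locally on }X(\CC),
\end{equation}
with suitable local constants $C$. Put $y=g_1$. We use $r+\ell$ unknowns $U_1,\ldots,U_r$, $T_1,\ldots,T_\ell$ and the forms
\[
c_0=x_1T_1,\qquad c_j=x_{j+1}T_{j+1}-T_j\quad(1\leq j<\ell),\qquad c_\ell=1-T_\ell .
\]
At every point of $X(\CC)$ the forms $U_1,\ldots,U_r,c_1,\ldots,c_\ell$ are linearly independent. Set
\begin{equation}
\label{equation}
E=x_1\cdots x_\ell\Big(\sum_{a=1}^r g_aU_a+wc_0\Big)+\sum_{j=1}^\ell y^{j+1}x_{j+1}\cdots x_\ell\,c_j .
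\end{equation}
Let $I$ be the ideal generated by the $r+\ell$ coefficients of the unknowns, and let $f=y^{\ell+1}$ be the constant term.

\begin{lemma}
\label{inside}
We have $f\in I^{\ax(\ell)}$.
\end{lemma}
\begin{proof}
We show that $\Gamma^\ell$ is consistent. Let first $y(z)\neq0$. Then $E(z)$ is not a constant form. For either the coefficient of $U_1$ is nonzero, or some $x_j(z)$ is zero and $E(z)$ is a nontrivial combination of $c_1(z),\ldots,c_\ell(z)$. So over the open set $\{y\neq0\}$ all $\Gamma^m$ equal the line bundle $\Gamma^0$, and they are consistent there.

For $y(z)=0$ let $J(z)=\{j:x_j(z)=0\}$, and let $i(z)\geq0$ be maximal with $\{1,\ldots,i(z)\}\subseteq J(z)$. For $1\leq m\leq\ell$ let $\Lambda^m_z$ be the span of
\[
U_1,\ldots,U_r,\qquad c_0(z),\qquad c_j(z)\ \ (j\in J(z)),\qquad T_j\ \ (1\leq j\leq\min(m-1,\,i(z)+1)).
\]
The space $\Lambda^\ell_z$ has a common zero. If $x_\ell(z)\neq0$, take the origin. If $x_\ell(z)=0$, take $T_\ell=1$ and all other unknowns $0$. So it suffices to prove $\Gamma^m_z\subseteq\Lambda^m_z$ for $1\leq m\leq\ell$ and all $z$ with $y(z)=0$.

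Let $m=1$, and let $\gamma=\lim\lambda_kE(z_k)$ with $z_k\to z$ and $\lambda_k\in\CC$. Dropping the index $k$ from the coefficients, \eqref{equation} gives
\[
\lambda_kE(z_k)=\sum_a\alpha_aU_a+\beta c_0(z_k)+\sum_{j=1}^\ell\mu_jc_j(z_k).
\]
The $\alpha_a$ converge, so $\beta$ is bounded by \eqref{bounded}. By linear independence the $\mu_j$ are then bounded too. We may assume that all coefficients converge. At $z_k$ we have $x_1\mu_1=y\alpha_1$ and $x_j\mu_j=y\mu_{j-1}$ for $j\geq2$. Since $y(z)=0$, it follows that $\mu_j\to0$ for $j\notin J(z)$. Hence $\gamma\in\Lambda^1_z$.

Suppose that the claim holds for some $m<\ell$, and let $(z,\gamma)$ be a limit of points $(z_k,\gamma_k)\in\Gamma^m$. If $y(z_k)\neq0$ for infinitely many $k$, then $\gamma\in\Lambda^1_z\subseteq\Lambda^{m+1}_z$ by the case just treated. Otherwise we may assume that $y(z_k)=0$ and that $J=J(z_k)$ and $i=i(z_k)$ do not depend on $k$. Then $J\subseteq J(z)$, $i\leq i(z)$ and $\gamma_k\in\Lambda^m_{z_k}$. There are two cases.

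If $i\geq m$, then $c_0(z_k)=0$ and $T_j=-c_j(z_k)$ for $1\leq j\leq m-1$. So $\Lambda^m_{z_k}$ has the basis
\[
U_1,\ldots,U_r,\qquad c_j(z_k)\ \ (j\in J).
\]
If $i<m$, then $\Lambda^m_{z_k}$ contains $T_1,\ldots,T_i$ and $c_i(z_k)$. As $x_{i+1}(z_k)\neq0$, it contains $T_{i+1}$ as well, and it has the basis
\[
U_1,\ldots,U_r,\qquad T_1,\ldots,T_{i+1},\qquad c_j(z_k)\ \ (j\in J,\ j\geq i+2).
\]
In both cases the basis converges to a linearly independent subset of $\Lambda^{m+1}_z$. Therefore $\gamma\in\Lambda^{m+1}_z$. Such $\gamma$ span $\Gamma^{m+1}_z$, which completes the induction.
\end{proof}

\begin{lemma}
\label{outside}
Let $Z\subseteq X(\CC)$ be a locally closed complex manifold on which $y$ vanishes and on which $x_1,\ldots,x_\ell$ are part of a coordinate system centered at a point $o\in Z$. Suppose that every $z\in Z$ has the following properties.
\begin{enumerate}
\item The finite limits of $(g_1,\ldots,g_r,w)/y$ along sequences in $\{y\neq0\}$ tending to $z$ span $\CC^{r+1}$.
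\item If $x_j(z)=0$, then $z$ is a limit of points at which $x_j=0$ and $y\neq0$.
\end{enumerate}
Then $f\notin I^\cont$.
\end{lemma}
\begin{proof}
Suppose that continuous functions $U_a$, $T_j$ satisfy $E=0$, and regard the $c_j$ as continuous functions. Put $Z_j=Z\cap\{x_1=\ldots=x_j=0\}$, so that $Z_0=Z$.

Let $z\in Z$ with $(x_1\cdots x_\ell)(z)\neq0$. Divide \eqref{equation} by $y$ and approach $z$ as in (1). The last sum tends to $0$. So $(U_1,\ldots,U_r,c_0)(z)$ is orthogonal to a spanning set of $\CC^{r+1}$, and $c_0(z)=0$. Such points are dense in $Z$, hence $T_1=0$ on $Z_0$.

Let $j\geq1$ and $z\in Z_j$ with $(x_{j+1}\cdots x_\ell)(z)\neq0$. On $\{x_j=0\}$ only the terms with $c_j,\ldots,c_\ell$ remain in \eqref{equation}. Divide by $y^{j+1}$ and approach $z$ as in (2). This gives $c_j(z)=0$. Such points are dense in $Z_j$. So for $j<\ell$ the vanishing of $T_j$ on $Z_{j-1}$ implies the vanishing of $T_{j+1}$ on $Z_j$. By induction $T_\ell(o)=0$. But $c_\ell(o)=0$ says that $T_\ell(o)=1$.
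\end{proof}

\begin{proposition}
\label{lower}
Let $\ell\geq1$.
\begin{enumerate}
\item If $d\geq\ell+2$, then $R$ has an ideal $I$ with $\ell+2$ generators and $I^\cont\neq I^{\ax(\ell)}$.
\item If $b\geq\ell$, then $R$ has an ideal $I$ with $\ell+1$ generators and $I^\cont\neq I^{\ax(\ell)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we give data to which Lemmas \ref{inside} and \ref{outside} apply.

(1) Choose a smooth point $o$ on a component of dimension $d$, and elements $u,v,x_1,\ldots,x_\ell\in R$ which are part of a system of local coordinates at $o$. Take $r=2$, $g_1=y=u^2$, $g_2=v^2$ and $w=uv$. Let $Z$ be given by $u=v=0$ in a small neighborhood of $o$. Condition \eqref{bounded} and Lemma \ref{outside}(2) are clear. Along $v=\lambda u$ the vector in Lemma \ref{outside}(1) is $(1,\lambda^2,\lambda)$, and these vectors span $\CC^3$.

(2) Finitely many elements of $R'$ separate the points of $X'$. So one of them, say $\psi$, is nonconstant on $\nu^{-1}(z)$ for all $z$ in some smooth irreducible locally closed subvariety $Z$ of dimension $b$. Choose a nonzerodivisor $y\in R$ with $yR'\subseteq R$, and take $r=1$, $g_1=y$ and $w=y\psi\in R$. Since $\nu$ is an isomorphism over $\{y\neq0\}$, the function $y$ vanishes on $Z$. Condition \eqref{bounded} holds because $\nu$ is proper. The set $\{y\neq0\}$ is dense in $X'(\CC)$. So the limits in Lemma \ref{outside}(1) include the vectors $(1,\psi(p))$ for $p\in\nu^{-1}(z)$, and these span $\CC^2$.

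Choose $o\in Z$ and an irreducible component $X_1\supseteq Z$ of $X$. Embed $X$ in an affine space, and let $x_1,\ldots,x_\ell$ be general affine-linear functions vanishing at $o$. They are part of a coordinate system of $Z$ near $o$. The components of $X_1\cap V(y)$ have dimension $\dim X_1-1\geq b\geq1$, so no $x_j$ vanishes identically on one of them. Hence no component of $X_1\cap V(x_j)$ lies in $V(y)$, which gives Lemma \ref{outside}(2). Finally, replace $Z$ by a small neighborhood of $o$ in $Z$.
\end{proof}

\begin{example}
\label{polynomial}
Take $R=\CC[u,v,x_1,\ldots,x_\ell]$ in part (1). The set $V(I)$ is contained in $V(u,vx_1\cdots x_\ell)$, so $\dim R/I\leq\ell$, and equality holds by Theorem \ref{upper}(1). Thus the bound $\dim R/I+1$ cannot be lowered. For $\ell=2$ we obtain
\[
I=\big(x_1x_2u^2,\ x_1x_2v^2,\ x_2(x_1^2uv-u^4),\ u^4(x_2^2-u^2)\big),\qquad u^6\in I^{\ax(2)}\setminus I^\cont .
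\]
\end{example}

\section{The optimal depth}
\label{secmain}

The upper and the lower bounds match in every ring.

\begin{theorem}
\label{main}
Let $R$ be a finitely generated $\CC$-algebra of dimension $d$, and let $b$ be the dimension of the set of points which are not unibranch. For $n,\ell\geq1$ the following are equivalent.
\begin{enumerate}
\item $I^\cont=I^{\ax(\ell)}$ for every ideal $I\subseteq R$ generated by $n$ elements.
\item $\ell\geq\min(n,d)-1$ and $\ell\geq\min(n,b+1)$.
\end{enumerate}
In particular, $I^\cont=I^{\ax(\ell)}$ for all ideals of $R$ if and only if $\ell\geq\max(d-1,b+1)$.
\end{theorem}
\begin{proof}
Theorem \ref{upper} shows that (2) implies (1). If $\ell<\min(n,d)-1$, then $\ell+2\leq n$ and $\ell+2\leq d$, so (1) fails by Proposition \ref{lower}(1). If $\ell<\min(n,b+1)$, then $\ell+1\leq n$ and $\ell\leq b$, so (1) fails by Proposition \ref{lower}(2). For the last statement let $n$ be large.
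\end{proof}

\begin{corollary}
\label{conjecture}
The equality $I^\cont=I^\ax$ holds
\begin{enumerate}
\item for all principal ideals, in every $R$;
\item for all ideals with two generators if and only if all but finitely many points of $X(\CC)$ are unibranch;
\item for all ideals with three generators, or equivalently for all ideals, if and only if $\dim X\leq2$ and all but finitely many points of $X(\CC)$ are unibranch.
\end{enumerate}
In particular it holds for all ideals of a normal surface.
\end{corollary}
\begin{proof}
This is the case $\ell=1$ of Theorem \ref{main}, by Corollary \ref{inclusions}.
\end{proof}

\begin{example}
The conjecture already fails on a pair of planes meeting in a line. In $R=\CC[x,s,t]/(st)$ take $\ell=1$, $x_1=x$, $y=s+t$ and $w=s$ in \eqref{equation}. Then $y^2$ lies in the axes closure of $(xy,\ x^2s-y^2)$, but not in its continuous closure.
\end{example}

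\section{Solid closure and tight closure}
\label{secsolid}

Let $I=(f_1,\ldots,f_n)$, $f$ and $E$ be as in Section \ref{secconstraints}, and let $B=R[T_1,\ldots,T_n]/(E)$ be the forcing algebra. The element $f$ belongs to Hochster's \emph{solid closure} $I^\sol$ if
\[
H^{\dim S}_\mm(B\otimes_RS)\neq0
\]
whenever $\mm$ is a maximal ideal of $R$ and $S$ is the quotient of the completion $\widehat{R_\mm}$ by a minimal prime \cite{solid}. We write $I^*$ for the tight closure in characteristic zero \cite{HH}, defined by reduction to positive characteristic. We will use Hochster's theorem that $I^*\subseteq I^\sol$ \cite{solid}.

We are going to show that the points of $\Spec B$ which carry this local cohomology satisfy all the constraints.

\begin{definition}
Let $S$ be a Noetherian ring and $D$ an $S$-algebra. The \emph{solid locus} $\Sigma(D/S)$ is the set of primes $Q$ of $D$ such that $H^{\hgt P}_P(D_Q)\neq0$, where $P$ is the contraction of $Q$ to $S$.
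\end{definition}

\begin{lemma}
\label{basechange}
Let $S\to S'$ be a flat homomorphism of Noetherian rings, $D$ an $S$-algebra and $D'=D\otimes_SS'$. Let $Q'$ be a prime of $D'$, with contractions $Q$, $P'$, $P$ to $D$, $S'$, $S$. Suppose that $S'_{P'}/PS'_{P'}$ is Cohen--Macaulay. Then $Q'\in\Sigma(D'/S')$ if and only if $Q\in\Sigma(D/S)$.
\end{lemma}
\begin{proof}
We may assume that $(S,P)$ and $(S',P')$ are local. Let $a_1,\ldots,a_h$ be a system of parameters of $S$, and let $e_1,\ldots,e_c\in P'$ lift a system of parameters of $S'/PS'$. By flatness they form together a system of parameters of $S'$. Put
\[
N=H^h_P(D_Q)=\varinjlim_j D_Q/(a_1^j,\ldots,a_h^j),\qquad F=\varinjlim_j S'/(e_1^j,\ldots,e_c^j).
\]
Then $H^{h+c}_{P'}(D'_{Q'})=(N\otimes_SF)_{Q'}$. This is zero if $N=0$.

Suppose that $N\neq0$. The sequence $e_1^j,\ldots,e_c^j$ is regular on $S'/PS'$, so $S'/(e_1^j,\ldots,e_c^j)$ is flat over $S$ \cite[Corollary to Theorem 22.5]{matsumura}. Hence $F$ is flat over $S$. The module $F/PF=H^c_{P'}(S'/PS')$ is nonzero and $P'$-power torsion, so it contains a copy of the residue field $\kappa(P')$. Choose a nonzero cyclic $D_Q$-submodule $N_0\subseteq N$. It surjects onto $\kappa(Q)$. We obtain maps of $D_Q\otimes_SS'$-modules
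\[
N\otimes_SF\ \hookleftarrow\ N_0\otimes_SF\ \twoheadrightarrow\ \kappa(Q)\otimes_{\kappa(P)}F/PF\ \hookleftarrow\ \kappa(Q)\otimes_{\kappa(P)}\kappa(P').
\]
The ring on the right maps to $\kappa(Q')$, so its localization at $Q'$ is nonzero. Therefore $(N\otimes_SF)_{Q'}\neq0$.
\end{proof}

\begin{lemma}
\label{goingdown}
Let $Q\in\Sigma(D/S)$ lie over $P$, and suppose that $\widehat{S_P}$ is a domain. Then for every prime $P_1\subseteq P$ there is a prime $Q_1\subseteq Q$ in $\Sigma(D/S)$ lying over $P_1$.
\end{lemma}
\begin{proof}
The prime $Q$ lifts to a prime of $D\otimes_S\widehat{S_P}$ over the maximal ideal of $\widehat{S_P}$. A minimal prime of $P_1\widehat{S_P}$ lies over $P_1$. At both of these primes of $\widehat{S_P}$ the fiber over $S$ has dimension zero. So by Lemma \ref{basechange}, used once in each direction, we may assume that $(S,P)$ is a complete local domain. We may also replace $D$ by $D_Q$.

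Let $h=\dim S$. The Matlis dual of the nonzero module $H^h_P(D)=D\otimes_SH^h_P(S)$ is $\Hom_S(D,\omega)$, where $\omega$ is the canonical module of $S$. Since $\omega$ is finitely generated and torsion-free, it embeds in a free module. Hence there is an $S$-linear surjection from $D$ onto a nonzero ideal $\mathfrak a\subseteq S$. This is Hochster's criterion for solidity \cite{solid}.

Let $h_1=\hgt P_1$. The functor $H^{h_1}_{P_1}$ is right exact on $S_{P_1}$-modules, so $H^{h_1}_{P_1}(D_{P_1})$ surjects onto $H^{h_1}_{P_1}(\mathfrak a_{P_1})$. As $S$ is a domain, the module $\mathfrak a_{P_1}$ has dimension $h_1$, and its top local cohomology is nonzero. So $H^{h_1}_{P_1}(D_{P_1})$ is a nonzero $D_{P_1}$-module. It is $P_1$-power torsion, so any prime $Q_1$ in its support lies over $P_1$. Such a prime belongs to $\Sigma(D/S)$, and it lies in $Q$ because $D$ is local.
\end{proof}

\begin{proposition}
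\label{solidconstraints}
Suppose that $R$ is unibranch. Let $K$ be an algebraically closed field, and let $(x,t)\in X(K)\times K^n$ be a $K$-point of $\Spec B$ whose image lies in $\Sigma(B/R)$. Then $t$ is a zero of $\Gamma^\ell_x(K)$ for every $\ell$.
\end{proposition}
\begin{proof}
Let $S=R[\gamma_0,\ldots,\gamma_n]$ be the coordinate ring of $X\times L$. Put $D=B\otimes_RS$ and $G=\gamma_0+\gamma_1T_1+\ldots+\gamma_nT_n\in D$. The normalization $X'\times L\to X\times L$ is finite and bijective on complex points, hence bijective. So every $S_P$ is a reduced excellent local ring whose normalization is local. Therefore $\widehat{S_P}$ is a domain \cite[7.8.3]{EGA}.

We use induction on $\ell$, for all $K$ and $(x,t)$ at once. The case $\ell=0$ is the forcing equation. Suppose that the statement holds for $\ell$, and let $(x,\gamma)$ be a $K$-point of $\cl{\Gamma^\ell}$. The triple $(x,t,\gamma)$ defines a prime $Q$ of $D$ whose contraction $P\in\Spec S$ lies in $\cl{\Gamma^\ell}$. The fibers of $R\to S$ are regular, so $Q\in\Sigma(D/S)$ by Lemma \ref{basechange}. Since $\Gamma^\ell$ is constructible, it contains a prime $P_1\subseteq P$. Lemma \ref{goingdown} provides a prime $Q_1\subseteq Q$ in $\Sigma(D/S)$ over $P_1$. By Lemma \ref{basechange} its contraction to $B$ lies in $\Sigma(B/R)$. The induction hypothesis, applied over an algebraic closure of $\kappa(Q_1)$, now gives $G\in Q_1$. Hence $G\in Q$, which means that $\gamma(t)=0$. Such $\gamma$ span $\Gamma^{\ell+1}_x(K)$.
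\end{proof}

\begin{theorem}
\label{solid}
For a finitely generated $\CC$-algebra $R$ the following are equivalent.
\begin{enumerate}
\item $R$ is unibranch.
\item $I^\sol\subseteq I^\cont$ for every ideal $I$.
\item $I^*\subseteq I^\cont$ for every ideal $I$.
\item $I^*\subseteq I^\ax$ for every principal ideal $I$.
\end{enumerate}
In particular, $I^*\subseteq I^\sol\subseteq I^\cont\subseteq I^\ax$ for every ideal of a normal affine $\CC$-algebra.
\end{theorem}
\begin{proof}
Assume (1) and let $f\in I^\sol$. Let $x\in X(\CC)$ have maximal ideal $\mm$. The completion $\widehat{R_\mm}$ is a domain, so
\[
H^{\hgt\mm}_\mm(B)=H^{\hgt\mm}_\mm(B\otimes_R\widehat{R_\mm})\neq0 .
\]
A prime of $B$ in the support of this module lies over $\mm$ and belongs to $\Sigma(B/R)$. By Proposition \ref{solidconstraints} every $\Gamma^\ell_x$ has a common zero over some extension field of $\CC$, so $1\notin\Gamma^\ell_x$. Thus all $\Gamma^\ell$ are consistent. Proposition \ref{dictionary} and Theorem \ref{upper} give $f\in I^\cont$, which proves (2).

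The implications from (2) to (3) and from (3) to (4) follow from $I^*\subseteq I^\sol$ and $I^\cont\subseteq I^\ax$.

It remains to show that (4) fails if (1) fails. We extend the example given in the introduction of \cite{BS}. Let $p\neq p'$ be points of $X'(\CC)$ over the same point $z$, and choose $\psi\in R'$ with $\psi(p)\neq\psi(p')$. Let $y\in R$ be a nonzerodivisor with $yR'\subseteq R$, and put $w=y\psi$. Then $w$ is integral over $(y)$. For principal ideals tight closure and integral closure agree \cite{HH}, so $w\in(y)^*$. For the equation $E=w+yT$, the space $\Gamma^1_z$ contains $\psi(p)+T$ and $\psi(p')+T$, hence it contains $1$. By Proposition \ref{dictionary} and Corollary \ref{inclusions} we have $w\notin(y)^\ax$.
\end{proof}

\begin{remark}
The result of Brenner and Steinbuch cannot give Theorem \ref{solid} by a comparison of axes closure with continuous closure. By Corollary \ref{conjecture} these two closures differ in every ring of dimension at least three. The going-down property of Lemma \ref{goingdown} is what allows us to pass from depth one to arbitrary depth.
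\end{remark}

\begin{thebibliography}{99}

\bibitem{brenner} H. Brenner, \emph{Continuous solutions to algebraic forcing equations}, arXiv:math/0608611.

\bibitem{BS} H. Brenner and J. Steinbuch, \emph{Tight closure and continuous closure}, arXiv:1712.00337.

\bibitem{EH} N. Epstein and M. Hochster, \emph{Continuous closure, axes closure, and natural closure}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3315--3362; arXiv:1106.3462.

\bibitem{FK} C. Fefferman and J. Koll\'ar, \emph{Continuous solutions of linear equations}, in: From Fourier analysis and number theory to Radon transforms and geometry, Dev. Math. \textbf{28}, Springer, 2013, 233--282; arXiv:1103.0964.

\bibitem{glaeser} G. Glaeser, \emph{\'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. \textbf{6} (1958), 1--124.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

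\bibitem{monomial} M. Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.

\bibitem{solid} M. Hochster, \emph{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem{HH} M. Hochster and C. Huneke, \emph{Tight closure in equal characteristic zero}, manuscript, version of October 2020.

\bibitem{HV} C. Huneke and A. Vraciu, \emph{Special tight closure}, Nagoya Math. J. \textbf{170} (2003), 175--183.

\bibitem{kollar} J. Koll\'ar, \emph{Continuous closure of sheaves}, Michigan Math. J. \textbf{61} (2012), 475--491.

\bibitem{matsumura} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{michael} E. Michael, \emph{Continuous selections I}, Ann. of Math. \textbf{63} (1956), 361--382.

\end{thebibliography}

\end{document}
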